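# Regular grammars for graphs of every tree-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bozga, Iosif and Zuleger defined regular grammars that generate exactly the recognizable sets of graphs of tree-width at most 2, and left tree-width $k\ge3$ open. We solve the problem for every $k$. Our regularity condition extends Chomsky's non-self-embedding condition and can be certified rule by rule. The grammars need only the optimal number $k+1$ of variables per rule, and their aperiodic fragment captures MSO. For each fixed $k$, a fully expressive subclass has singly exponential recognizers and an EXPTIME-complete inclusion problem.

## 1. Introduction

**Previous results.** For graphs of bounded tree-width, recognizability equals definability in counting monadic second-order logic, CMSO [6, 8]. Syntactic descriptions of these sets were known only in special cases.

- Bozga, Iosif and Zuleger [1] gave regular grammars for trees, series-parallel graphs, and connected graphs of tree-width at most 2 with binary edges. They characterized MSO by an aperiodic fragment, built doubly exponential recognizers, and placed inclusion between EXPTIME and 2EXPTIME.
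- The same authors [2] obtained singly exponential recognizers and EXPTIME-completeness for series-parallel graphs, and announced an extension to tree-width 2. They again asked for regular grammars beyond tree-width 2. In [3] they gave algebras for two subclasses of tree-width 3 and left regular grammars for them open.
- Doumane [5] gave regular expressions for tree-width 2.
- Chimes, Iosif and Zuleger [4], extending Courcelle [7], captured the CMSO-definable sets of bounded *embeddable* tree-width. This is a stronger restriction than bounded tree-width.

**New results.** Theorem A extends the main theorem of [1], including its aperiodic part, to every tree-width and to arbitrary hypergraphs, connected or not. Theorem B extends the singly exponential bound and the EXPTIME-completeness of [2] to every fixed tree-width.

The combinatorial core is Theorem C, a dealternation theorem with a polynomial bound. The Dealternation Lemma of Bojańczyk and Pilipczuk [9] controls an optimal elimination forest relative to one given tree decomposition. Theorem C needs no reference decomposition: it controls all separating colourings at once.

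**Sources of ideas.** The regularity condition is modelled on Chomsky's [13]. The overall plan follows Ochmański's theorem for traces [14]. The treatment of unbounded parallel composition comes from [7, 1]. Exchanging adjacent runs in an elimination forest is an idea of [9]. Ordering a graph by sorting the children in a depth-first tree appears in [12]. Lemma 8(a) is an analogue of a bound in [2].

## 2. Definitions and results

### Graphs

As in [1], a *graph* is a finite hypergraph. Each edge has a label from a finite ranked alphabet and is attached to a nonempty sequence of vertices. Some vertices are *sources*, each with its own name in $\mathbb N$. The set of names is the *sort*.

The *nodes* of a graph are its vertices and edges. All nodes other than sources are *inner*. The incidence graph $I(G)$ joins each edge to its vertices. The *primal graph* joins two vertices when they share an edge, and its tree-width is the tree-width of $G$.

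The hyperedge replacement (HR) algebra $\mathbf G$ has constants for single edges and for edgeless graphs of sources. Its operations are parallel composition $\parallel$, forgetting names, and permuting names. Let $\mathbf G_k$ be the subalgebra generated using only the names $1,\dots,k+1$. Its sourceless elements are the graphs of tree-width at most $k$ [15].

A set is *recognizable* if it is a preimage under a homomorphism onto an algebra with finitely many elements of each sort. Write $a^n$ for the $n$-fold parallel composition of $a$. The algebra is *aperiodic* if each element $a$ satisfies $a^n=a^{n+1}$ for large $n$.

A *language* is a set of sourceless graphs. Sets of graphs with sources are covered by attaching one edge with a fresh label to the sources and then forgetting their names.

For $H,K$ of the same sort, let $H\oplus K$ be $H\parallel K$ with all names forgotten. Put $H\equiv_L H'$ if $H$ and $H'$ have the same sort and
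$$H\oplus K\in L\iff H'\oplus K\in L\qquad\text{for all }K.$$
This is a congruence of $\mathbf G$, and $L$ is a union of its classes.

We quote two results, used only for the logical clauses of Theorem A. The logics may quantify over edge sets. Let $L$ be a language of tree-width at most $k$.

- **(L1)** $L$ is CMSO-definable iff it is recognizable in $\mathbf G$ ([6, 8]; for hypergraphs, [10, Corollary 6.37]).
- **(L2)** $L$ is MSO-definable iff it is recognized in $\mathbf G_k$ by an aperiodic algebra ([1, Section V]; see also [11]).

### Grammars

Nonterminals have arities. An *atom* is a nonterminal applied to distinct variables. A *body* is a finite, possibly empty, parallel composition of *slots* of two kinds.

- A *mandatory slot* $\alpha$ stands for one copy of the atom $\alpha$.
- A *starred slot* $(\alpha^q)^*$, of *period* $q\ge1$, stands for any multiple of $q$ copies of $\alpha$, rewritten independently.

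A *grammar* $\Gamma$ has finitely many rules, of three kinds.

1. *Start rules* $\top\to\beta$, where $\beta$ is a body of nullary atoms.
2. *Edge rules* $A(x_1,\dots,x_r)\to a(z_1,\dots,z_m)$, where $a$ is an edge label and $\{z_1,\dots,z_m\}=\{x_1,\dots,x_r\}$.
3. *Vertex rules* $A(x_1,\dots,x_r)\to\nu y.\,\beta$, where $\beta$ is a body over $x_1,\dots,x_r,y$. Every slot must contain $y$, and every $x_i$ must occur in a mandatory slot.

Here $\nu y$ creates a new vertex. The generated language is $L(\Gamma)$.

The grammar has *width* at most $k$ if each rule has at most $k+1$ variables. It is then shorthand for an HR grammar over $\mathbf G_k$: read $x_i$ as the name $i$, $y$ as the name $r+1$, and $\nu y$ as forgetting that name. The grammar is *aperiodic* if all periods are 1. Its size $|\Gamma|\ge2$ counts symbols, with periods in unary.

### Regularity

A *split* of a nonterminal is a pair $(R,B)$ of disjoint nonempty sets of its argument positions, called red and blue. The *split graph* has a vertex $(A,\sigma)$ for each split $\sigma$ of each nonterminal $A$. For each vertex rule with head $A$ and each split $(R,B)$ of $A$, viewed as sets of variables, it has the following arcs.

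- If exactly one mandatory slot $A'(\bar z)$ meets $B$, there is a **red arc** to the split of $A'$ that $(R\cup\{y\},B)$ induces on $\bar z$.
- If exactly one mandatory slot $A'(\bar z)$ meets $R$, there is a **blue arc** to the split of $A'$ that $(R,B\cup\{y\})$ induces on $\bar z$.

A *run* of a sequence of colours is a maximal constant segment.

**Definition.** A grammar is **regular** if no closed walk of its split graph uses both colours. Its **alternation** is the supremum of the number of runs along a walk.

For fixed width, regularity can be tested in polynomial time by computing strongly connected components. A word rule $A\to A'A''$ becomes
$$A(x_1,x_2)\to\nu y.\,A'(x_1,y)\parallel A''(y,x_2).$$
For such rules, regularity says that there is no derivation $A\Rightarrow^+\alpha A\beta$ with both $\alpha$ and $\beta$ nonempty. This is Chomsky's condition.

For an example of width 3, let $E$ have only an edge rule. The rule
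$$A(x_1,x_2,x_3)\to\nu y.\,E(x_1,y)\parallel E(x_2,y)\parallel A(x_1,y,x_3)$$
grows the rim of a wheel with hub $x_1$. Every arc from $A$ to $A$ preserves the colour of the third position and itself has the opposite colour. So this recursion is regular.

A *$d$-ranking* gives each nonterminal $A$ a table of numbers $\varphi_A(\sigma,\gamma)\in\{0,\dots,d\}$, indexed by splits $\sigma$ and colours $\gamma$. For every arc of colour $\gamma'$ from $(A,\sigma)$ to $(A',\sigma')$, and both colours $\gamma$, we require
$$\varphi_A(\sigma,\gamma)\ \ge\ \varphi_{A'}(\sigma',\gamma')+[\gamma\ne\gamma'].\tag{R}$$

**Lemma 1.** A grammar has alternation at most $d$ iff it has a $d$-ranking. A grammar of width at most $k$ is regular iff its alternation is finite, and its alternation is then at most $3^{k+2}|\Gamma|$.

*Proof.* Given a ranking, sum (R) along a walk, starting with $\gamma$ opposite to the first colour. This bounds the number of runs by $d$. Conversely, let $\varphi_A(\sigma,\gamma)$ be the largest number of colour changes in $\gamma\gamma_1\cdots\gamma_n$, over all walks from $(A,\sigma)$ with colours $\gamma_1,\dots,\gamma_n$.

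A closed walk using both colours makes the alternation infinite. If there is none, a walk cannot make the same colour change twice at one vertex. There are at most $3^{k+1}|\Gamma|$ vertices. ∎

For given $k$ and $d$ there are finitely many tables, and (R) is checked on each rule separately. The tables thus play the role of the footprints of [1].

### Main theorems

Put $d_k=4(k+1)^5$.

**Theorem A.** Let $k\ge1$ and let $L$ be a language of tree-width at most $k$. The following are equivalent.

- (a) $L$ is recognizable in $\mathbf G$.
- (b) $L$ is recognizable in $\mathbf G_k$.
- (c) $L$ is generated by a grammar of width at most $k$ and alternation at most $d_k$.
- (d) $L$ is generated by a regular grammar.
- (e) $L$ is CMSO-definable.

The same equivalences hold with aperiodic algebras, aperiodic grammars and MSO. The grammar in (c) is computable from the algebra in (b).

**Theorem B.** Let $\Gamma$ have width at most $k$ and alternation at most $d$. Let $s\ge0$ and $h=(k+1)(s+1)(d+1)$. The following hold with
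$$M=2^{(h|\Gamma|)^{O(h)}},$$
where the implied constant is absolute.

1. The congruence $\equiv_{L(\Gamma)}$ has at most $M$ classes of each sort with at most $s$ names.
2. For any HR grammar $\Gamma'$ using the names $1,\dots,s$, the inclusion $L(\Gamma')\subseteq L(\Gamma)$ is decidable in time polynomial in $|\Gamma'|$ and $M$.

For fixed $k\ge1$, $s\ge2$ and $d$, the recognizer is therefore singly exponential, and inclusion is EXPTIME-complete.

By Theorem A, fixing $d=d_k$ loses no languages. For regular grammars of unrestricted alternation, with $k$ and $s$ fixed, Lemma 1 and Theorem B give doubly exponential bounds. Section 8 shows that doubly exponential size is then unavoidable. We do not claim that $d_k$ is optimal.

## 3. Elimination forests and parses

In a simple graph, $N(X)$ is the set of neighbours of $X$ outside $X$, and $N[X]=X\cup N(X)$. In a rooted forest $F$, the *subtree* $F_u$ consists of $u$ and its descendants. Every vertex counts as its own ancestor.

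An *elimination forest* of a simple graph is a rooted forest on its vertices such that adjacent vertices are comparable and every $F_u$ is connected. Thus $N(F_u)$ consists of proper ancestors of $u$, and it contains the parent of $u$ if there is one. The *width* is $\max_u|N(F_u)|$.

A graph of tree-width at most $k$ has an elimination forest of width at most $k$. To see this, take a chordal supergraph with cliques of size at most $k+1$. Order it so that the earlier neighbours of each vertex form a clique. Root each component of the original graph at its first vertex, delete that vertex, and recurse. Each $v\in N(F_u)$ precedes $u$ and is joined to $u$ by a path whose interior comes after $u$. Hence $v$ is an earlier neighbour of $u$ in the chordal graph.

**Lemma 2.** Let $F$ be an elimination forest of a simple graph $G$, and let $Y\subseteq V(G)$. Suppose a component $Q$ of $G-Y$ avoids $N(F_p)$ for every $p\in Y$. Then $Q=F_u$, where $u$ is a root or a child of a vertex of $Y$.

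*Proof.* Since $Q$ is connected, $Q\subseteq F_u$ for some $u\in Q$. Suppose $F_u$ meets $Y$. Follow a path inside $F_u$ from $u$ until it first enters some $F_p$ with $p\in Y\cap F_u$. The preceding vertex lies in $Q\cap N(F_p)$, a contradiction. So $F_u$ avoids $Y$ and equals $Q$. The parent of $u$, if any, lies in $N(Q)\subseteq Y$. ∎

Each application of a vertex or edge rule creates one node. A derivation tree of $G$ can therefore be drawn on $G$ itself. A *parse* of $G$ consists of:

- a tree $F$ on the nodes of $G$ and an extra root $\top$;
- a start rule for $\top$, a vertex rule for each vertex, and an edge rule with the correct label for each edge;
- for each node, a *link* from it to a slot of its parent's rule.

It must satisfy three conditions.

- **(P1)** The head of a node's rule is the nonterminal of the slot to which the node is linked.
- **(P2)** At each vertex and at $\top$, each mandatory slot receives exactly one link. Each starred slot receives a multiple of its period.
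- **(P3)** Assign values to variables from the top down. At a vertex $v$, the value of $y$ is $v$. At a node linked to a slot with variables $z_1,\dots,z_r$, the value of $x_i$ is the value of $z_i$ at the parent. Then every edge is attached as its rule prescribes.

A graph is in $L(\Gamma)$ iff it has a parse. Write $\arg(u)$ for the values of $x_1,\dots,x_r$ at $u$.

**Lemma 3.** In a parse, $F-\top$ is an elimination forest of $I(G)$, and $N(F_u)=\arg(u)$ for every node $u$.

*Proof.* By top-down induction, $\arg(u)$ consists of distinct proper ancestors of $u$. An edge $e$ is a leaf and is adjacent exactly to $\arg(e)$. So adjacent nodes are comparable.

Now argue bottom-up at a vertex $v$. Each child subtree is connected, and it is adjacent to $v$ because every slot contains $y$. Hence $F_v$ is connected, and $N(F_v)$ is the union of the children's arguments with $v$ removed. This equals $\arg(v)$, because every $x_i$ occurs in a mandatory slot. ∎

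## 4. The dealternation theorem

All graphs in this section are simple. Let $w_1,\dots,w_{n+1}$ be a downward path in an elimination forest $F$. Its *blocks* are the sets
$$Z_i=F_{w_i}\setminus F_{w_{i+1}}\qquad(1\le i\le n).$$
A red/blue colouring of the blocks is *separating* if every edge between a red block and a blue block has both ends in $N(F_{w_{n+1}})$.

**Theorem C.** Every graph of tree-width at most $k$ has an elimination forest of width at most $k$ in which every separating colouring of every downward path has fewer than $4(k+1)^5$ runs.

We may assume that the graph $G$ is connected. We first construct a vertex order for breaking ties. Put
$$m=1+10k+4k^2\bigl(1+(k+1)^2\bigr).$$

**Lemma 4.** There is a linear order $\prec$ on $V(G)$ with the following property. Let $W$ be a downward path in any elimination forest $F$ of width at most $k$. Let $R,S\subseteq V(G)$ with $|S|\le2k$, and suppose that every edge leaving $R$ has an end in $S$. If $z_1\prec\dots\prec z_n$ lie on $W$ and alternate between $R$ and its complement, then $n\le m$.

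*Proof.* Fix an elimination forest $F^0$ of width at most $k$ and a depth-first search tree $T$ of $G$. If $c$ is a child of $x$ in $T$, then $N(T_c)$ is a nonempty subset of the $T$-path from the root to $x$. Let the *key* of $c$ be a vertex of $N(T_c)$ of greatest depth in $F^0$. Sort the children of each vertex by the $T$-depth of their keys, and let $\prec$ be the resulting preorder traversal of $T$.

Now take $F,W,R,S$ and the $z_i$ as in the statement. Call $R$ and its complement the two *sides*. A connected set avoiding $S$ lies on one side.

*Step 1. For any $x$ and $u$, at most $(k+1)^2$ children $c$ of $x$ have key $u$ and satisfy $T_c\cap W\ne\emptyset$.*

These sets $T_c$ are disjoint, so at most $k$ of them meet $N(F^0_u)$. For any other one, the connected set $T_c\cup\{u\}$ lies in $F^0_u$. By the choice of the key, $N(T_c)$ is then contained in $Y=\{u\}\cup N(F^0_u)$. So $T_c$ is a component of $G-Y$.

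By Lemma 2, all but at most $k(k+1)$ components of $G-Y$ are subtrees of $F$. The path $W$ meets at most one member of a family of disjoint subtrees. The total is at most $k+k(k+1)+1=(k+1)^2$.

*Step 2.* Let $x\in S$. Call a child $c$ of $x$ *free* if $T_c$ avoids $S$. List in order the free children of $x$ whose subtrees meet $W$.

Deleting $S$ from the $T$-path from the root to $x$ leaves at most $|S|$ segments. The children with keys in one segment are consecutive in the list, and their subtrees lie on the same side as that segment. By Step 1, at most $|S|(k+1)^2$ listed children have keys in $S$. So the side changes at most $|S|(1+(k+1)^2)$ times along the list.

*Step 3.* The vertices of $S$ have at most $|S|$ non-free children in total, since sending such a child $c$ to a highest vertex of $S\cap T_c$ is injective. Let $\mathcal T$ consist of their subtrees $T_c$ and of the subtrees $T_x$ for $x\in S$. Cut the order $\prec$ before and after each member of $\mathcal T$, and after each vertex of $S$. This makes at most $5|S|$ cuts.

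Suppose no cut separates $z_i$ from $z_{i+1}$. Then neither is in $S$, and they belong to the same members of $\mathcal T$. If they belong to none, or if the smallest such member has its root outside $S$, they are connected in $T-S$. This is impossible, since they are on different sides. So the smallest member is $T_x$ for some $x\in S$, and both lie in subtrees of free children of $x$.

Step 2 bounds the number of such pairs for each $x$. Therefore
$$n-1\le5|S|+|S|^2(1+(k+1)^2)\le m-1.\qquad∎$$

*Proof of Theorem C.* Number the vertices in the order $\prec$, and write $f(X)=|N(X)|$. For an elimination forest $F$, let $s_j$ be the sum of the numbers of the vertices at depth $j$. Among elimination forests of width at most $k$, choose $F$ to minimize
$$\Bigl(\sum_v f(F_v),\ s_0,\ s_1,\ s_2,\dots\Bigr)$$
lexicographically.

Take a separating colouring of a path $w_1,\dots,w_{n+1}$. Identify each run with the union of its blocks. For a run $P=Z_a\cup\dots\cup Z_{b-1}$, call $w_a$ its *first vertex* and put
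$$\Delta(P)=f(F_{w_b})-f(F_{w_a}).$$
Let $Q=Z_b\cup\dots\cup Z_{c-1}$ be the next run, and put $D=F_{w_c}$. Call the pair $(P,Q)$ *good* if $N[P]\cap N[Q]\subseteq N[D]$.

*Claim 1. At most $k$ pairs of consecutive runs are not good.*

Let $z\in (N[P]\cap N[Q])\setminus N[D]$. If $z$ were in a block, it would be an end of a red–blue edge, and so it would lie in $N(F_{w_{n+1}})\subseteq N[D]$. Also $z\notin F_{w_{n+1}}$. Hence $z\in N(F_{w_1})$, a set of size at most $k$. Moreover $z$ determines the pair, because $Q$ is the last run adjacent to $z$.

*Claim 2. If $(P,Q)$ is good and $\Delta(P)\ge0\ge\Delta(Q)$, then $\Delta(P)=\Delta(Q)=0$ and $w_a\prec w_b$.*

Form $F'$ by replacing the path $w_a,\dots,w_c$ with
$$w_b,\dots,w_{c-1},\ w_a,\dots,w_{b-1},\ w_c.$$
Every subtree hanging off the path keeps its parent. Write $P_i=Z_i\cup\dots\cup Z_{b-1}$ for $a\le i<b$, and $Q_j=Z_j\cup\dots\cup Z_{c-1}$ for $b\le j<c$. The only subtrees whose vertex sets change are
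$$F'_{w_i}=P_i\cup D,\qquad F'_{w_j}=Q_j\cup P\cup D.$$

We check that $F'$ is an elimination forest. Comparability can be lost only between $P$ and $Q$. An edge between them has both ends in $N(F_{w_{n+1}})$, hence on the path, and these ends stay comparable.

For connectivity, note that $P_i\cup Q\cup D$ is connected, so each component of $P_i$ has a neighbour in $Q\cup D$. A vertex of $P$ with a neighbour in $Q$ also has one in $F_{w_{n+1}}\subseteq D$. Thus $P_i\cup D$ is connected. So is $Q_j\cup P\cup D=F_{w_j}\cup(P\cup D)$.

Since the pair is good, inclusion–exclusion on closed neighbourhoods gives
$$f(P'\cup Q'\cup D)+f(D)=f(P'\cup D)+f(Q'\cup D)$$
for all $P'\subseteq P$ and $Q'\subseteq Q$. In particular $\Delta(P)=f(D)-f(P\cup D)$. By definition $\Delta(Q)=f(D)-f(Q\cup D)$. The same identity now yields
$$f(F'_{w_i})=f(F_{w_i})+\Delta(Q),\qquad f(F'_{w_j})=f(F_{w_j})-\Delta(P).$$

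So $F'$ has width at most $k$, and minimality of the first coordinate forces $\Delta(P)=\Delta(Q)=0$. The levels of $F$ and $F'$ above the depth of $w_a$ agree. At that depth, the only change is that $w_b$ replaces $w_a$. Minimality gives $w_a\prec w_b$, proving Claim 2.

By Claim 1, the runs split into at most $k+1$ stretches in which all consecutive pairs are good. By Claim 2, each stretch consists of runs with $\Delta<0$, then runs with $\Delta=0$, then runs with $\Delta>0$.

Since $0\le f(F_v)\le k$, the first and last groups have at most $k$ runs each. In the middle group the first vertices increase in $\prec$ and alternate in colour. Apply Lemma 4 with $R$ the union of the red blocks and $S=N(F_{w_1})\cup N(F_{w_{n+1}})$. It shows that the middle group has at most $m$ runs. Altogether the number of runs is at most
$$(k+1)(2k+m)=(k+1)(4k^4+8k^3+8k^2+12k+1)<4(k+1)^5.\qquad∎$$

## 5. From recognizers to grammars

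**Lemma 5.** For every sourceless graph $G$ of tree-width at most $k$, there is a grammar $\Gamma_G$ generating $G$ with width at most $k$, alternation at most $d_k$, no starred slots, and exactly one rule for each nonterminal.

*Proof.* Apply Theorem C to the primal graph. The vertices of an edge are pairwise comparable, so we can attach the edge as a leaf below its deepest vertex. This gives an elimination forest $F$ of $I(G)$.

Let $\arg(u)$ be $N(F_u)$, listed by depth. For a vertex, this neighbourhood is the same as in the primal graph, so it has at most $k$ elements. If $u$ is a child of $v$, then $v\in\arg(u)\subseteq\arg(v)\cup\{v\}$. Every member of $\arg(v)$ is an argument of some child of $v$.

Take one nonterminal for each node $u$, with arguments $\arg(u)$. An edge gets the corresponding edge rule. A vertex gets the vertex rule with one mandatory slot for each child. The start rule has one slot for each root. This grammar has width at most $k$ and generates $G$.

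A walk in its split graph follows a downward path $w_1,\dots,w_{n+1}$, with colours $\gamma_1,\dots,\gamma_n$. If $w_{n+1}$ is an edge, drop the last arc, losing at most one run. It now suffices to show that giving the block $Z_i$ the colour $\gamma_i$ is separating in the primal graph.

Let $e$ be an edge of $G$ with a vertex in some block. If $e\in F_{w_{n+1}}$, all its vertices in blocks lie in $N(F_{w_{n+1}})$, as permitted.

Otherwise $e\in F_u$ for a child $u\ne w_{l+1}$ of some $w_l$ with $l\le n$. A vertex of $e$ lying in a block other than $Z_l$ must be some $w_i$ with $i<l$. This $w_i$ is an argument of each of $w_{i+1},\dots,w_l$ and of $u$. It therefore has colour $\gamma_i$ in the split at $w_l$. The slot of $u$ is mandatory and is not the one followed by the $l$-th arc. By the definition of arcs, $\gamma_i=\gamma_l$. So $e$ meets blocks of only one colour. ∎

*Proof of (b)⇒(c) in Theorem A.* Let $\eta$ map $\mathbf G_k$ onto a finite algebra, with $L=\eta^{-1}(C)$. Choose $\theta\ge2$ and $q\ge1$ such that $a^{\theta+q}=a^\theta$ for all elements $a$. If the algebra is aperiodic, take $q=1$.

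The nonterminals of arity $r\le k+1$ are the pairs $(a,\varphi)$, where $a$ has sort $\{1,\dots,r\}$ and $\varphi$ is a table with values in $\{0,\dots,d_k\}$. The *value* of a right-hand side is obtained by dropping its starred slots, replacing each nonterminal $(a,\varphi)$ by $a$, and evaluating in the algebra.

Let $\Gamma$ contain all rules with at most $k+1$ variables that satisfy the following conditions.

1. Each atom fills fewer than $\theta+q$ mandatory slots. It has one starred slot, of period $q$, if it fills at least $\theta$ mandatory slots. Otherwise it has none.
2. The value is the first component of the head. For a start rule, the value is in $C$.
3. The arcs of the rule satisfy (R).

This grammar is finite and computable, and it is aperiodic if $q=1$. By Lemma 1 its alternation is at most $d_k$.

By condition 1, using a starred slot does not change the value. So, by induction, $(a,\varphi)$ generates only graphs with image $a$. Hence $L(\Gamma)\subseteq L$.

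Conversely, let $G\in L$, and take a $d_k$-ranking of $\Gamma_G$. Replace each nonterminal $u$ of $\Gamma_G$ by $(\eta(G_u),\varphi_u)$, where $G_u$ is the graph that $u$ generates. If an atom now occurs $n\ge\theta$ times in a body, keep $n'$ mandatory copies, where $\theta\le n'<\theta+q$ and $n'\equiv n\pmod q$, and add a starred slot of period $q$. Since $\theta\ge2$, this creates no new arcs. The resulting rules belong to $\Gamma$ and still derive $G$. ∎

## 6. From grammars to recognizers

Fix a grammar $\Gamma$ of width at most $k$ and alternation at most $d$, and let $L=L(\Gamma)$.

### Few links cross a separation

**Lemma 6.** Let $H$ and $K$ have the same sort, with at most $s$ names. In any parse of $H\oplus K$, at most $2s(d+4)$ links join an inner node of $H$ and an inner node of $K$.

*Proof.* Let $S$ be the set of shared sources. Colour the inner nodes of $H$ red and those of $K$ blue. If $F_u$ avoids $S$, then by Lemma 3 it has a single colour, and no argument of $u$ has the opposite colour. So the lower end of every red–blue link lies in the *skeleton*, the set of vertices $v$ with $F_v\cap S\ne\emptyset$.

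Call a skeleton vertex *special* if it is in $S$ or has at least two skeleton children. There are at most $2s$ special vertices. So the skeleton is partitioned into at most $2s$ downward paths $w_1,\dots,w_{n+1}$ in which only the last vertex is special.

Fix such a path and let $i\le n$. No child of $w_i$ other than $w_{i+1}$ has an argument of the colour opposite to $w_i$. So all such arguments of $w_i$ are passed to $w_{i+1}$, as is $w_i$ itself. Suppose $\arg(w_i)$ contains both colours. Then the arguments of the opposite colour meet exactly one mandatory slot, that of $w_{i+1}$. Hence there is an arc, with the colour of $w_i$, from the split given by the colours of $\arg(w_i)$ to the split given by those of $\arg(w_{i+1})$.

Let $a\le n$ be least such that $w_a$ and $w_1$ differ in colour, if there is such an index. Then $\arg(w_{a+1})$ contains $w_{a-1}$ and $w_a$. So the colours of $w_{a+1},\dots,w_n$ are those of a walk, and they change at most $d$ times. Adding the links from $w_1,w_a,w_{a+1},w_{n+1}$ gives at most $d+4$ red–blue links for this path. If there is no such $a$, there are at most two. ∎

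### Partial parses

A *draft* of a graph $H$ with sources consists of:

- rules for $\top$ and for all nodes, as in a parse;
- a set of links, at most one from each inner node and none from a source;
- a numbered set $D$ of *open* vertices that includes the sources. The other vertices are *closed*.

A *cell* is a pair $(u,z)$ of a node and a variable of its rule. The *own cell* of a vertex $v$ is $(v,y)$. Let $\sim$ be the least equivalence such that:

- $(u,x_i)\sim(p,z_i)$ whenever $u$ is linked to a slot at $p$ with variables $z_1,\dots,z_r$;
- $(e,z_i)\sim(v_i,y)$ whenever the edge $e$ is attached to $v_1,\dots,v_m$ and its rule has right-hand side $a(z_1,\dots,z_m)$.

A draft must satisfy three conditions.

- **(D1)** The links satisfy (P1) and form no cycle. No mandatory slot receives two links.
- **(D2)** Every edge and every closed vertex has a link. Condition (P2) holds at closed vertices.
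- **(D3)** Distinct own cells are inequivalent.

When every node has a link, the link equations connect each cell to exactly one own cell, namely that of its value. Then (D3) is equivalent to (P3). So the parses of a sourceless graph are exactly its drafts that have no open vertex and satisfy (P2) at $\top$.

The *type* of a draft records:

- the rules at $D\cup\{\top\}$;
- the source names, and which open vertices have a link;
- the ancestor relation on $D$;
- the restriction of $\sim$ to the cells of open vertices;
- which of those cells are *flagged*, meaning equivalent to the own cell of a closed vertex.

The *load* is a vector with one coordinate for each slot at each $p\in D\cup\{\top\}$. It counts the links received, modulo the period for starred slots. The *target* value of a coordinate is 1 for a mandatory slot and 0 for a starred slot. The *summary* of a draft is its type together with its load.

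We use the following elementary steps:

- glue two drafts by parallel composition, provided their rules agree at $\top$ and at shared sources;
- forget or permute names, leaving the vertices open, or renumber $D$;
- link an unlinked open inner vertex to a slot at $D\cup\{\top\}$;
- close an open inner vertex.

A step is *legal* if its result is a draft. **The input summaries determine whether a step is legal, and they determine the resulting summary, in polynomial time.** Indeed, loads add. Gluing creates no cycle, because sources have no links, and the ancestor relation detects cycles created by linking. New equations involve only cells of open vertices. The type shows which of their classes contain an own cell, so it detects violations of (D3).

Call a link *available in $H$* if it leads from an inner node of $H$ to a vertex of $H$ or to $\top$. Let $\pi$ be a parse of $H\oplus K$. Its *restriction* $\pi|_H$ keeps the rules on $H$ and $\top$, and the links available in $H$. Its open vertices are the sources and those inner vertices that are ends of other links of $\pi$.

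The restriction is a draft, since the parent of an edge is one of its vertices. An open inner vertex is either the parent of a source or an end of a link counted in Lemma 6. So, if $H$ has at most $s$ sources, $\pi|_H$ has at most
$$c=2(s+1)(d+5)$$
open vertices.

The *profile* $\Pi(H)$ is the set of summaries of the drafts $\pi|_H$, over all $K$, all parses $\pi$ of $H\oplus K$, and all numberings. A summary is *viable* if it belongs to some profile.

**Lemma 7.** $\Pi(H)$ is the set of viable summaries of drafts of $H$. If $H$ and $H'$ have the same sort and the same profile, then $H\equiv_LH'$.

*Proof.* Let $\pi$ be a parse of $H\oplus K$. Let $\delta'$ be a draft of some graph $H'$ with the same summary as $\pi|_H$.

We can rebuild $\pi$ from $\pi|_H$ by legal steps. First glue on the draft of $K$ that has the rules of $\pi$, the links from the edges of $K$, and all vertices open. Then forget all names, add the remaining links, and close all vertices.

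The same steps are legal starting from $\delta'$, and they produce a parse $\pi'$ of $H'\oplus K$. The added links are unavailable in $H'$, and their ends among the inner vertices of $H'$ are exactly the open ones, because the same holds for $H$. Hence $\pi'|_{H'}=\delta'$. Both assertions follow. ∎

*End of the proof of Theorem A.* The implication (a)⇒(b) follows by restricting the homomorphism. Section 5 proves (b)⇒(c), and Lemma 1 gives (c)⇒(d).

For (d)⇒(a), a regular grammar has finite alternation. Each sort has finitely many summaries with at most $c$ open vertices, and hence finitely many profiles. By Lemma 7, $\equiv_L$ has finitely many classes of each sort.

Suppose also that $\Gamma$ is aperiodic. Let $H$ have source set $S$ of size $s$, and let $n>ks+(s+1)|\Gamma|$. Consider a parse of $G=H^n\oplus K$. By Lemmas 2 and 3, all but at most $ks$ components of $I(G)-S$ are subtrees linked to $S\cup\{\top\}$. At most $(s+1)|\Gamma|$ of them use mandatory slots.

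So the inner nodes of some copy of $H$ consist entirely of subtrees linked to starred slots at $S\cup\{\top\}$. These slots have period 1, so we may delete or duplicate that copy. Hence $H^n\equiv_LH^{n+1}$, and the quotient algebra is aperiodic.

Finally, (L1) and (L2) give the equivalences with (e). ∎

## 7. The size of the recognizer

There can be exponentially many loads, so counting all sets of summaries would give only a doubly exponential bound. We show that few of these sets occur as profiles.

Let $n\ge2$. Consider vectors with at most $n$ coordinates. Each coordinate is either *cyclic*, with values in $\mathbb Z_q$ for some $q\le n$, or *bounded*, with values in $\{0,1\}$. When adding sets of vectors, discard every sum in which a bounded coordinate exceeds 1. For a set $T$ of coordinates, let $[T]=\{e_j:j\in T\}$, where $e_j$ is the unit vector. A *sumset* is a set $[T_1]+\dots+[T_N]$, for any $N\ge0$.

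**Lemma 8.**

- (a) There are at most $2^{n^{O(1)}}$ sumsets.
- (b) For fixed $T_1,\dots,T_N$ and $b\ge1$, the sets $P_X=\sum_{i\notin X}[T_i]$ with $|X|\le b$ take at most $(n+b)^{O(b)}$ values.

*Proof.* Let $b\ge0$. Call $i$ *rigid* if $T_i$ contains no cyclic coordinate. If more than $n+b$ indices are rigid, every $P_X$ is empty. Assume otherwise.

For each non-rigid $i$, choose a cyclic *default* $j_i\in T_i$. Say that $i$ *offers the move* $(j_i,j)$ for each other $j\in T_i$. There are at most $n^2$ moves. Mark all rigid indices. For each move, also mark $n^4+b$ indices offering it, or all of them if there are fewer. The set $I$ of marked indices has size at most $n+b+n^2(n^4+b)$. We claim that
$$P_X=\sum_{i\in I\setminus X}[T_i]+\sum_{i\notin I\cup X}e_{j_i}\qquad(|X|\le b).\tag{1}$$

The inclusion $\supseteq$ is clear. An element of $P_X$ comes from choosing a coordinate of $T_i$ for each $i\notin X$. A non-rigid index *uses* a move when it does not choose its default.

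A move to a bounded coordinate is used at most once. For a move between cyclic coordinates of orders $q$ and $q'$, any $qq'$ uses can be reset to the default without changing the sum. So we may assume that fewer than $n^4$ indices use moves.

If an unmarked index uses a move, then some marked index outside $X$ offers the same move and uses none. Exchange their choices. Repeating this proves (1).

With $b=0$, equation (1) describes a nonempty sumset by at most $n+n^6$ sets of coordinates and one vector. This gives (a). In general, $P_X$ is determined by $X\cap I$ and the multiset of defaults of the indices in $X\setminus I$. This gives (b). ∎

*Proof of Theorem B(1).* Fix a sort with at most $s$ names. By Lemma 7 it suffices to count profiles. Put
$$n=(c+1)|\Gamma|,\qquad b=2(k+1)c=O(h).$$
The open vertices of a restriction have at most $b/2$ cells. Its load has at most $n$ coordinates. There are at most $(h|\Gamma|)^{O(h)}$ types with at most $c$ open vertices.

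Fix a type $\tau$. A set $C$ of cells of open vertices defines a *reference load*. It has the target value at slots containing a variable whose cell is in $C$, and 0 elsewhere. Call a load *simple* if it differs from some reference load in at most $b$ coordinates. There are at most $(h|\Gamma|)^{O(h)}$ simple loads.

Let $H$ have source set $S$. Let $Q_1,\dots,Q_N$ be the components of $I(H)-S$, and let $H_i$ be the graph on $Q_i\cup S$. Call a draft of $H_i$ *$\tau$-neutral* if:

- only its sources are open, and no cell is flagged;
- its rules at $S\cup\{\top\}$ agree with $\tau$;
- its equivalence on source cells is contained in that of $\tau$.

Gluing such a draft to a draft of type $\tau$ gives a draft of type $\tau$, unless a mandatory slot overflows. Let $T_i^\tau$ be the set of slots $j$ at $S\cup\{\top\}$ for which $H_i$ has a $\tau$-neutral draft of load $e_j$. A *packet of $H$* is a set
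$$\{\tau\}\times\Bigl(w+\sum_{i\notin X}[T_i^\tau]\Bigr),\qquad w\text{ simple},\quad|X|\le b.$$

**Claim.** Every member of $\Pi(H)$ lies in a packet of $H$ consisting entirely of summaries of drafts of $H$.

Let $\delta=\pi|_H$ have type $\tau$ and open set $D$, and let $F$ be the tree of $\pi$. Put
$$Y=D\cup\bigcup_{p\in D}\arg(p),\qquad X_0=\{i:Q_i\cap Y\ne\emptyset\}.$$
Then $|X_0|\le b/2$.

By Lemma 2, each $Q_i$ with $i\notin X_0$ is a subtree linked to $S\cup\{\top\}$. It yields a draft $\delta_i$ of $H_i$ whose load is a unit vector. This draft has no flagged cell, because equivalent cells have the same value in $\pi$ and the values of source cells lie in $Y$. So $\delta_i$ is $\tau$-neutral.

The rest of $\delta$ is a draft $\delta_0$ on $S\cup\bigcup_{i\in X_0}Q_i$, with open set $D$. We compute its load.

At most $|D|$ children $u$ of members of $D\cup\{\top\}$ satisfy $F_u\cap D\ne\emptyset$, since sending $u$ to a highest vertex of $F_u\cap D$ is injective. Ignore the slots to which these children are linked. Consider any other slot at $D\cup\{\top\}$, and a child $u$ linked to it in $\pi$. The connected set $F_u$ avoids $D$. It also avoids $Y$, which consists of ancestors of vertices of $D$. There are two cases.

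- *Some variable of the slot has an inner vertex of $H$ as its value.* That vertex lies in $Y$ and is adjacent to $F_u$. So $F_u\subseteq Q_i$ for some $i\in X_0$. Thus all links to this slot belong to $\delta_0$, and the coordinate has its target value.
- *No variable of the slot has such a value.* If $u$ is an inner node of $H$, then $N(F_u)\subseteq S$, so $F_u=Q_i$ for some $i\notin X_0$. Thus no link to this slot belongs to $\delta_0$, and the coordinate is 0.

Hence the load of $\delta_0$ differs from a reference load in at most $c$ coordinates.

The equivalence recorded in $\tau$ is the join of those of $\delta_0$ and the $\delta_i$. It lives on at most $b/2$ cells. So it is already generated by $\delta_0$ and at most $b/2$ of the $\delta_i$. Add those indices to $X_0$ to form $X$, and glue those drafts to $\delta_0$. The result has type $\tau$ and a simple load $w$.

The packet given by $\tau,w,X$ contains the summary of $\delta$. Each of its members is realized by gluing on neutral drafts of the remaining $H_i$. This proves the claim.

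By the claim and Lemma 7, $\Pi(H)$ is the set of viable members of a union of packets of $H$. Viability does not depend on $H$. By Lemma 8(b), each $H$ has at most $(h|\Gamma|)^{O(h)}$ packets. By Lemma 8(a), the packets of all graphs come from one family of size at most $(h|\Gamma|)^{O(h)}\,2^{n^{O(1)}}$. So there are at most $2^{(h|\Gamma|)^{O(h)}}$ profiles. ∎

## 8. Inclusion and further consequences

*Proof of Theorem B(2).* We build a nondeterministic bottom-up automaton on terms over the operations occurring in $\Gamma'$. Its states are summaries with at most $c$ open vertices.

At a constant, it chooses the summary of any draft of that constant. At any other operation it does the following.

1. Perform the corresponding elementary step.
2. Add any number of links that were not available in an operand.
3. Close any number of ends of these new links, and renumber.

All steps must be legal. A state is accepting if it has no open vertex and its load is the target. The automaton can be constructed in time polynomial in $|\Gamma'|$ and $M$.

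Let $\mathrm{Reach}(t)$ be the set of states reachable on a term $t$, and let $H_t$ be the value of $t$. We use three facts.

*(i) Every state in $\mathrm{Reach}(t)$ is the summary of a draft of $H_t$.* This follows by carrying out the steps on drafts.

*(ii) $\Pi(H_t)\subseteq\mathrm{Reach}(t)$.* Restrict a parse of $H_t\oplus K$ to the values of all subterms of $t$. Each restriction has at most $c$ open vertices. Each link appears when it first becomes available. An inner vertex is closed when the last link incident to it appears. These are allowed transitions.

*(iii) Every state in an accepting computation is viable.* The computation builds a parse $\pi$. Consider its draft at a subterm $t$. This draft contains every link of $\pi$ available in $H_t$, because such a link cannot be added later. Each open inner vertex must be closed later, so it is an end of a later link. Closed vertices get no later links. Hence the draft is $\pi|_{H_t}$.

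By (i) and (ii), the automaton accepts exactly the terms whose values lie in $L$. Compute the set $U$ of states that occur in accepting computations, and delete all other states. By (i)–(iii) and Lemma 7, the set of states now reachable on $t$ is
$$\mathrm{Reach}(t)\cap U=\Pi(H_t)\cap U.$$
By Section 7, the subset construction therefore has at most $M$ reachable states. The factor $2^s$ for the number of sorts is absorbed in $M$.

Rewrite $\Gamma'$ so that each rule contains at most one operation. Compute, as a least fixed point, the deterministic states attained by each nonterminal. Inclusion holds iff the axioms attain only accepting states. This takes time polynomial in $|\Gamma'|$ and $M$. ∎

### The grammars of [1] are a special case

Consider a regular tree-width 2 grammar of [1], with nonterminals of the four kinds $X,Y,P,S$ used there. A *body* for an $X$- or $P$-nonterminal has the right-hand side of one of its base rules as its mandatory part. It also has a starred slot for each of that nonterminal's rules $X\to X\parallel Y^q$ or $P\to P\parallel S^q$. An edge constant in a body becomes a fresh nonterminal with a single edge rule.

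Keep the edge rules of the $S$-nonterminals. Translate $Y\to P\rhd X$ and $S\to\circ(P,Q,X)$ as
$$Y(x_1)\to\nu y.\,P(x_1,y)\parallel X(y),$$
$$S(x_1,x_2)\to\nu y.\,P(x_1,y)\parallel Q(y,x_2)\parallel X(y).$$
Then substitute bodies for the $P$- and $X$-nonterminals in all possible ways. Axioms become rules that create and mark the source. This translation is polynomial and has width 2.

A body for a $P$-nonterminal has either at least two mandatory slots, or just one, whose nonterminal has only an edge rule. So every arc of a walk, except possibly the last, follows the slot $Q(y,x_2)$ for an $S$-nonterminal $Q$. All these arcs have the colour opposite to that of the second position. Hence the alternation is at most 2.

Theorem B thus gives singly exponential recognizers and EXPTIME inclusion for all the tree-width 2 grammars of [1]. This proves the conjecture made there for aperiodic grammars, and the extension announced in [2].

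### Lower bounds

The same translation turns the regular tree grammars of [1] over binary edge labels into grammars of width 1 and alternation 0. Inclusion for these is EXPTIME-hard [1], and the left-hand grammars need only two names. This gives the hardness assertion of Theorem B.

Finally, a bound on the alternation is necessary for singly exponential size. View words over $\{a,b\}$ as directed paths, and let
$$L_n=\{uav:\ |u|\le2^n,\ |v|=2^n\}.$$
Repeated squaring gives a non-recursive, and hence regular, grammar for $L_n$ of width 2 and size $O(n)$.

If two words of length $2^n$ differ at position $i$, then appending $b^i$ puts exactly one of them in $L_n$. So $\equiv_{L_n}$ has at least $2^{2^n}$ classes of graphs with one source.
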